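\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}

\title{The instability of multiple fuzzy spheres\\ in supersymmetric matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which vacua of the dimensionally reduced Yang-Mills-Chern-Simons models survive at one loop, working at finite $N$ and without an ansatz. Classically, every local minimum is a collection of non-intersecting fuzzy spheres, and steepest descent from almost every configuration converges to a tachyon-free collection. In the supersymmetric models we prove that the one-loop potential between the spheres obeys differential inequalities of Earnshaw type. It follows that for $D=3,4,6$ the single fuzzy sphere is the only perturbatively stable vacuum, for every $N$. For $D=10$ we exclude all two-sphere vacua, and all multi-sphere vacua whose centers span at most one transverse direction. In particular, concentric spheres in the $D=10$ model, previously reported to be stable, are a saddle point.
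\end{abstract}

\section{Introduction}

Fuzzy spheres \cite{Madore} are among the few curved backgrounds of matrix models around which one can calculate exactly in the matrix size $N$. They solve the equations of motion of reduced Yang-Mills-Chern-Simons (YMCS) models \cite{ARS,IKTW}, which describe the Myers effect \cite{Myers} and include a deformation of the IIB matrix model \cite{IKKT}. Solutions made of several spheres are of particular interest. They leave a gauge group of higher rank unbroken, and two concentric spheres of different radii describe a 't~Hooft-Polyakov monopole \cite{AIMN}. Whether such structures can arise dynamically depends on their stability.

Tachyons around displaced spheres were found in refs.\ \cite{HK,JMWY}, and their condensation was followed within particular ans\"atze in refs.\ \cite{JMWY,Kimura}. The one-loop interaction of two spheres was computed in ref.\ \cite{BT}. Azuma, Bal and Nishimura \cite{ABN} showed in general that intersecting spheres are classically unstable. They also took the large-$N$ limit of the one-loop potential, and concluded that concentric spheres are perturbatively stable in the bosonic model and in the $D=10$ supersymmetric model. Their results concern a pair of spheres displaced within the three directions of the Chern-Simons term.

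Long-lived concentric states of the three-matrix model have since been studied in ref.\ \cite{Hrmo}. In the $D=4$ supersymmetric model, simulations showed coincident spheres decaying into a single one \cite{AANN}. For the polarized IKKT model, which has mass terms, Phan \cite{Phan} recently proved that all classical minima are fuzzy spheres. A transverse repulsion between spheres has also been noted in that model, where it competes with the mass \cite{NVV}. Without a mass the centers are classical moduli, and one has to ask whether the quantum forces among any number of spheres can reach a stable balance.

This paper addresses that question. Following ref.\ \cite{ABN}, we call a solution \emph{perturbatively stable} if it is a local minimum of the classical action and its moduli sit at a local minimum of the one-loop effective action, evaluated at vanishing fermionic background. Our results hold for every $N$.

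Firstly, we determine all classical local minima in any dimension $D\ge3$, adapting the argument of ref.\ \cite{Phan} to the massless case. We then prove that the gradient flow always converges, and that from almost every starting point it ends on fuzzy spheres without tachyons. Secondly, and this is the main result, we prove that \emph{the single fuzzy sphere is the only perturbatively stable solution of the $D=3,4,6$ supersymmetric models}. Thirdly, we prove that \emph{in the $D=10$ model no solution with two or more spheres is perturbatively stable if the transverse components of the centers lie on a line}. This covers every two-sphere solution and the entire family considered in ref.\ \cite{ABN}, and it reverses the conclusion drawn there for $D=10$.

The quantum results rest on the idea behind Earnshaw's theorem in electrostatics. We find collective displacements of the spheres whose second variations add up to a negative quantity, pair by pair and for each angular momentum separately.

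Section \ref{classical} treats the classical action. In section \ref{oneloop} we obtain the one-loop potential for arbitrary separation. Sections \ref{low} and \ref{ten} deal with $D=3,4,6$ and $D=10$, respectively, and section \ref{summary} summarizes the results and the remaining questions.

\section{The classical action}\label{classical}

\subsection{The model and its stable solutions}

The bosonic part of the action is
\begin{equation}
S=N\,\tr\Big(-\frac14[A_\mu,A_\nu][A_\mu,A_\nu]+\frac23\,i\alpha\,\epsilon_{abc}A_aA_bA_c\Big)\ ,
\end{equation}
where $A_1,\dots,A_D$ are traceless Hermitian $N\times N$ matrices and $a,b,c=1,2,3$. We rescale $A_\mu$ by $\alpha\ne0$ and drop the overall factor $N\alpha^4$. We write $A_\mu=(X_a,Y_i)$ and call the $D-3$ directions of $Y_i$ transverse. A system of $k$ fuzzy spheres is the solution
\begin{equation}\label{spheres}
X_a=\bigoplus_{I=1}^k\big(L_a^{(n_I)}+x^{(I)}_a\mathbf 1_{n_I}\big)\ ,\qquad
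Y_i=\bigoplus_{I=1}^k y^{(I)}_i\mathbf 1_{n_I}\ ,
\end{equation}
where $L_a^{(n)}$ are the SU(2) generators in the $n$-dimensional irreducible representation. Blocks with $n_I=1$ are counted as spheres.

Let us show that any solution not of this form has a negative mode. We use the field strength as a test variation, as was done in ref.\ \cite{Phan} and, for Yang-Mills connections, in ref.\ \cite{Stern}.

Stationarity under a rescaling of the $Y_i$ sets a sum of squared commutators to zero. Hence, at any solution, the $Y_i$ commute with each other and with the $X_a$. For triples of Hermitian matrices we put $\langle v,w\rangle=\tr v_aw_a$ and
\begin{equation}
\nabla_a=-i[X_a,\,\cdot\,]\ ,\qquad (Kv)_a=\epsilon_{abc}\nabla_bv_c\ ,\qquad
\beta(v)_a=-\tfrac i2\epsilon_{abc}[v_b,v_c]\ ,\qquad B=\beta(X)\ .
\end{equation}
The operator $K$ is symmetric, $KX=2B$, and the three-matrix action is $\frac12\|B\|^2-\frac23\langle X,B\rangle$. The equation of motion and the second variation are
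\begin{gather}
K\Phi=0\ ,\qquad \Phi\equiv B-X\ ,\\
S''(v)=\|Kv\|^2-2\langle v,Kv\rangle+2\langle B,\beta(v)\rangle\ .
\end{gather}
From $[\nabla_a,\nabla_b]=-i\epsilon_{abc}[B_c,\,\cdot\,]$ we have the Weitzenb\"ock identity
\begin{equation}
\|Kv\|^2+\tr(\nabla_av_a)^2=\sum_{a,b}\tr(\nabla_av_b)^2+2\langle B,\beta(v)\rangle\ .
\end{equation}
The Jacobi identity gives $\nabla_a\Phi_a=0$. Since $\Phi$ commutes with the $Y_i$, the terms involving $Y_i$ vanish along the variation $v=\Phi$, and we obtain
\begin{equation}
S''(\Phi)=-\sum_{a,b}\tr(\nabla_a\Phi_b)^2\ .
\end{equation}
If there is no negative mode, the $\Phi_a$ commute with all the $X_b$, hence with the $B_b$ and with each other. Then $[B_a,B_b]=[X_a,X_b]=i\epsilon_{abc}B_c$. Diagonalizing $\Phi_a$ and $Y_i$ simultaneously, and decomposing $B_a$ into irreducible blocks on each eigenspace, brings $X=B-\Phi$ and $Y$ to the form \eqref{spheres}.

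\subsection{Stability of the multi-sphere solutions}

It remains to examine \eqref{spheres} itself. For a pair $I<J$ we write
\begin{equation}
\xi=|x^{(I)}-x^{(J)}|\ ,\qquad y=|y^{(I)}-y^{(J)}|\ ,
\end{equation}
and rotate the two displacements into the third and fourth directions. On the block $(I,J)$ the adjoint action of $X_a$ is $\Hc_a=\mathcal J_a+\xi\delta_{a3}$, where the angular momentum $\mathcal J_a$ contains once each spin
\begin{equation}\label{jrange}
j=\tfrac12|n_I-n_J|\ ,\ \dots\ ,\ \tfrac12(n_I+n_J)-1\ .
\end{equation}
The gauge-fixed fluctuation operator of refs.\ \cite{BT,ABN} changes only by the addition of $y^2$. It equals $(\Hc^2+y^2)\delta_{\mu\nu}-2i\xi\epsilon_{\mu\nu3}$, where $\epsilon$ vanishes for transverse indices. Let us define, for any real $m$,
\begin{equation}
H_m=\xi^2+y^2+j(j+1)+2\xi m\ .
\end{equation}
For each $m=-j,\dots,j$ the eigenvalues are $H_{m+1}$, $H_{m-1}$ and $D-2$ copies of $H_m$. All of them are positive if and only if
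\begin{equation}\label{stable}
H_{-j-1}=(\xi-j-1)^2+y^2-(j+1)>0
\end{equation}
for every $j$ in \eqref{jrange}. At $y=0$ this is the non-intersection condition of ref.\ \cite{ABN}. The diagonal blocks have eigenvalues $l(l+1)$, whose zeros are the translations of the centers.

If \eqref{stable} holds for all pairs, the Hessian is positive except along the gauge orbits and the translations. These directions are tangent to a manifold of solutions, so we have a local minimum by the Morse-Bott lemma. If some $H_{-j-1}$ is negative, there is a tachyon. If it vanishes, an arbitrarily small translation makes it negative at no cost in action, so again we do not have a local minimum. Therefore \emph{the local minima of $S$ are precisely the configurations \eqref{spheres} that satisfy \eqref{stable} for all pairs and all $j$}.

\subsection{The endpoint of tachyon condensation}\label{flow}

We describe the condensation by the gradient flow
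\begin{equation}
\dot X_a=-[A_\mu,[A_\mu,X_a]]+2B_a\ ,\qquad \dot Y_i=-[A_\mu,[A_\mu,Y_i]]\ .
\end{equation}
Because the action has non-compact flat directions, we first have to exclude an escape to infinity. Clearly $\tr Y_i^2$ does not increase.

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $X_3$, and let $\Sigma_l=\lambda_1+\dots+\lambda_l$. When $\lambda_l>\lambda_{l+1}$, the derivative $\dot\Sigma_l$ is the trace of $\dot X_3$ over the first $l$ eigenvectors. In the eigenbasis, the double commutators contribute $-2\sum_{u\le l<v}(\lambda_u-\lambda_v)\sum_\mu|(A_\mu)_{uv}|^2$, and $2B_3$ contributes $4\sum_{u\le l<v}\mathrm{Im}\,(X_1)_{uv}(X_2)_{vu}$. Hence
\begin{equation}\label{maxp}
\dot\Sigma_l\le2\sum_{u\le l<v}(1-\lambda_u+\lambda_v)\big(|(X_1)_{uv}|^2+|(X_2)_{uv}|^2\big)\ ,
\end{equation}
which is non-positive if $\lambda_l-\lambda_{l+1}\ge1$.

Now consider the maximum over $0\le l\le N$ of $\Sigma_l-\frac12l(N-l)$. This sequence vanishes identically at $l=0$ and $l=N$. At any other maximizing $l$ its second difference $\lambda_{l+1}-\lambda_l+1$ is non-positive, so $\dot\Sigma_l\le0$ by \eqref{maxp}. The maximum therefore never increases. This bounds $\lambda_1$, and hence the traceless matrix $X_3$. The same argument applies to $X_1$ and $X_2$.

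A bounded gradient trajectory of a real-analytic function converges to a critical point \cite{Loj}. To see which critical points are reached, we use the standard argument of ref.\ \cite{Lee}. By the center-stable manifold theorem \cite{Shub}, a critical point with a negative mode has a neighborhood in which the points that never leave lie on a submanifold of positive codimension. Countably many such neighborhoods cover all these critical points. The time-one map is a local diffeomorphism, so the preimages of these submanifolds under its iterates have measure zero.

Thus \emph{every trajectory converges, and for almost every initial configuration the limit is of the form \eqref{spheres} with all $H_{-j-1}\ge0$}. This applies in particular to almost every perturbation of intersecting spheres.

\section{One-loop effective action of the supersymmetric models}\label{oneloop}

\subsection{Determinants and concentric spheres}

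For $D=3,4,6,10$ we add the usual fermionic term $\frac N2\tr\bar\psi\,\Gamma_\mu[A_\mu,\psi]$ and put $\kappa=D-2$. From now on we assume \eqref{stable}. Up to terms independent of the centers, the one-loop effective action is
\begin{equation}
W=\sum_{I<J}W_{IJ}\ ,\qquad W_{IJ}=\sum_jW_j(\xi,y)\ .
\end{equation}
Since $W$ depends only on differences of the centers, the tracelessness condition plays no role in what follows.

The fermions of a given pair contribute $\kappa$ determinants of the form $\det(\sigma_a\Hc_a\pm iy)$. As shown in ref.\ \cite{ABN}, the spin-$j$ part of $\sigma_a\Hc_a$ consists of the two eigenvalues $j\pm\xi$ and of $2\times2$ blocks labeled by $m=-j+\frac12,\dots,j-\frac12$. These blocks have trace $-1$ and determinant $-(H_m-y^2)$, so each contributes the modulus $|H_m+iy|$. Including the bosons and the ghosts, and writing $z=\xi+iy$, we obtain
\begin{equation}\label{Wj}
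W_j=\sum_{m=-j}^{j}\log\big(H_{m+1}H_{m-1}H_m^{\kappa-2}\big)
-\kappa\sum_{m=-j+\frac12}^{j-\frac12}\log|H_m+iy|-\kappa\log|j^2-z^2|\ .
\end{equation}
In the region \eqref{stable} this is a smooth function of $\xi^2$ and $y^2$. For $D=3$ one sets $y=0$.

At $\xi=0$, eq.\ \eqref{Wj} gives
\begin{equation}
\frac{\partial W_j}{\partial(y^2)}=-\frac{\kappa\,j(j+1)(2j+1)}{(j^2+y^2)\,\big(j(j+1)+y^2\big)\,\big((j+1)^2+y^2\big)}\ ,
\end{equation}
so the transverse force is repulsive. Expanding also in $\xi$ and summing over $j$, we find for $n_I\ne n_J$
\begin{equation}\label{conc}
W_{IJ}=\kappa\log\frac{n_I+n_J}{|n_I-n_J|}
+\frac{16\,n_In_J}{(n_I^2-n_J^2)^2}\Big\{(D-6)\,\xi^2-(D-2)\,y^2\Big\}+\cdots\ .
\end{equation}
The $\xi^2$ term is the one found in ref.\ \cite{ABN}, and it is positive for $D=10$. The $y^2$ term is of the same order in $N$ and is negative. Hence a system of concentric spheres is unstable in every supersymmetric model: moving one sphere lowers $W$, in a transverse direction if $D\ge4$ and in any direction if $D=3$.

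\subsection{Proper-time representation}

For general positions we need a form of \eqref{Wj} in which the cancellation between bosons and fermions is explicit. We use a proper time $\tau$, as is customary in the IIB matrix model \cite{CT,BS}, and the abbreviations
\begin{gather}
p=j+\tfrac12\ ,\qquad \eta=\tau\xi\ ,\qquad \theta=\tau y\ ,\qquad r=y^2/\xi^2=\theta^2/\eta^2\ ,\qquad E=\ee^{-\tau H_0}\ ,\nonumber\\
c=\cosh\eta\ ,\qquad s=\sinh\eta\ ,\qquad c_p=\cosh2p\eta\ ,\qquad s_p=\sinh2p\eta\ .
\end{gather}
We take $\xi,y>0$ and reach the axes by continuity. All $\tau$ integrals run over $(0,\infty)$ and converge because of \eqref{stable}.

The key is the factorization
\begin{equation}\label{factor}
H_{\pm p}+iy=\big(z\pm p-\tfrac12\big)\big(\bar z\pm p+\tfrac12\big)\ .
\end{equation}
It allows us to trade the last term of \eqref{Wj} for terms $m=\pm p$ of weight $\frac12$ in the fermionic sum, plus a remainder $U_j$. The bosonic sum of $\ee^{-2\eta m}$ equals $s_p/s$, and the extended fermionic sum equals $c\,s_p/s$. Therefore
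\begin{gather}
W_j=U_j-\int\frac{d\tau}{\tau}\,E\,s_p\,\Lambda\ ,\qquad
U_j=\frac\kappa2\log\left|\frac{(j+1)^2-z^2}{j^2-z^2}\right|\ ,\label{proper}\\
\Lambda=\kappa\,\frac{1-c\cos\theta}{s}+4s\ ,\qquad
M\equiv-\frac{\partial\Lambda}{\partial\eta}=\kappa\,\frac{c-\cos\theta}{s^2}-4c\ .
\end{gather}
Using \eqref{factor} once more, we have
\begin{align}
\partial_\xi U_j&=\frac\kappa2\,\mathrm{Re}\Big[\frac{1-2iy}{H_{-p}+iy}-\frac{1-2iy}{H_p+iy}\Big]
=\kappa\int d\tau\,E\,s_p(\cos\theta-2y\sin\theta)\ ,\\
\partial_yU_j&=\kappa\,\mathrm{Re}\Big[\frac{i(\xi-p)}{H_{-p}+iy}-\frac{i(\xi+p)}{H_p+iy}\Big]
=-2\kappa\int d\tau\,E\,(p\,c_p-\xi s_p)\sin\theta\ .
\end{align}

The Laplacian $\Delta=\partial_\xi^2+\partial_y^2$ is most easily applied to \eqref{Wj}. The last term there is harmonic, and
\begin{equation}
\Delta\log H_m=\frac{4\,(j(j+1)-m^2)}{H_m^2}\ ,\qquad
\Delta\log(H_m+iy)=\frac{4\,(p^2-m^2)}{(H_m+iy)^2}\ .
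\end{equation}
Acting with $p^2-\frac14\partial_\eta^2$ on $c\,s_p/s$ shows that the fermionic sum of $(p^2-m^2)\ee^{-2\eta m}$ is $(p\,c_p-\frac12s_p\coth\eta)/s^2$. The bosonic sum of $(j(j+1)-m^2)\ee^{-2\eta m}$ is $c$ times this, and the $\kappa$-independent terms telescope. We get
\begin{equation}
\Delta W_j=4\int d\tau\,\tau E\Big[\kappa\,\frac{c-\cos\theta}{s^2}\Big(p\,c_p-\frac12s_p\coth\eta\Big)-4p\,c\,c_p-2s\,s_p\Big]\ .
\end{equation}

Each of the operators $\Dc=\xi^2\Delta$, $\xi\partial_\xi$, $y\partial_y$ thus acts as
\begin{equation}\label{PQR}
\Dc W_j=\xi\int d\tau\,E\,\big(p\,c_p\,P+s_p\,Q+\xi\,s_p\,R\big)\ ,
\end{equation}
with coefficients that do not depend on $j$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
\Dc&P&Q&R\\\hline
\xi^2\Delta&4\eta M&-2\eta\,[(M+4c)\coth\eta+4s]&0\\
\xi\partial_\xi&-2\Lambda&\kappa\cos\theta+M&2\Lambda-2\kappa\,\theta\sin\theta/\eta\\
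y\partial_y&-2\kappa\,\theta\sin\theta/\eta&-\kappa\,\theta\sin\theta\coth\eta/\eta&2r\Lambda+2\kappa\,\theta\sin\theta/\eta
\end{array}
\end{equation}

\subsection{Basic estimates}

Let a prime denote $d/d\eta$ at fixed $r$. Suppose that $R\le(1+r)G+R_0$, where $G$ vanishes at $\eta=0$, grows at most like $\ee^\eta$, and satisfies $\int d\tau\,Es_pG\ge0$. Since $\xi^2(1+r)\le H_0$, an integration by parts in $\tau$ gives
\begin{equation}\label{parts}
\Dc W_j\le\xi\int d\tau\,E\,\big[p\,c_p(P+2G)+s_p(Q+G')\big]+\xi^2\int d\tau\,E\,s_pR_0\ .
\end{equation}

The oscillating terms will be expressed through
\begin{equation}
\delta=1-\cos\theta\ ,\qquad \zeta=1-\frac{\sin\theta}\theta\ ,\qquad \omega=2\delta-\theta\sin\theta\ .
\end{equation}
They are controlled by the fact that the weights
\begin{equation}\label{weights}
Ec_p=\tfrac12\big(\ee^{-\tau H_p}+\ee^{-\tau H_{-p}}\big)\ ,\qquad
\frac{Es_p}\eta=\int_{-p}^pdm\;\ee^{-\tau H_m}
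\end{equation}
are positive combinations of decaying exponentials. In particular,
\begin{align}
\Ic&\equiv\int d\tau\,\frac{Es_p}\eta\,\theta\sin\theta=\int_{-p}^pdm\,\frac{2y^2H_m}{(H_m^2+y^2)^2}\ \ge0\ ,\\
&\phantom{{}\equiv{}}\int d\tau\,\frac{Es_p}\eta\,\omega=\int_{-p}^pdm\,\frac{2y^4}{H_m(H_m^2+y^2)^2}\ \ge0\ .\label{omegapos}
\end{align}
Note that $\Ic>0$ whenever $y>0$, even at $\xi=0$.

We also need some pointwise bounds. We have $0\le\delta\le\min(2,\theta^2/2)$ and $0\le\zeta\le\theta^2/6$. The function $\omega=4\sin\frac\theta2\,(\sin\frac\theta2-\frac\theta2\cos\frac\theta2)$ is non-negative for $\theta\le2\pi$, and $-\omega\le\theta$ beyond. Together with $2\delta\le\theta^2$, this gives
\begin{equation}\label{trig}
|\omega|\le\theta^2\zeta\ ,\qquad -\omega\le\frac{\theta^2}6\ ,\qquad
\Big(\frac\omega\eta\Big)'=\frac{\theta^2\delta-\theta^2\zeta-\omega}{\eta^2}\le r\delta\ .
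\end{equation}
Finally, we put $T=\tanh\frac\eta2$, $\ell=\coth\eta-\frac1\eta$ and $q=(\eta\coth\eta)'=\coth\eta-\frac{\eta}{s^2}$. Then
\begin{gather}
T\le\frac\eta2\ ,\qquad T^2=\frac{c-1}{c+1}\le\frac{c-1}2\ ,\qquad \eta s\ge2(c-1)\ge\eta^2\ ,\\
0\le\ell\le\frac\eta3\ ,\qquad \ell'=1-\ell^2-\frac{2\ell}\eta\le\frac\ell\eta\ ,\qquad
q\ge\max\Big(0,\ \frac23\eta-\frac4{45}\eta^3\Big)\ .
\end{gather}
The inequalities in the last line follow term by term from $\eta\coth\eta=1+2\sum_{n\ge1}\eta^2/(\eta^2+\pi^2n^2)$.

\section{The $D=3,4,6$ models}\label{low}

\subsection{Collective displacements}

At a local minimum of $W$, the first variation along any displacement of the centers vanishes and the second is non-negative. Let $\Delta_3=\partial_\xi^2+\frac2\xi\partial_\xi$. Translating one sphere at a time along the three directions $x_a$, and summing, we find
\begin{equation}\label{nec1}
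\sum_{I<J}\Delta_3W_{IJ}\ge0\ .
\end{equation}
The shears $x_a^{(I)}\to x_a^{(I)}+\varepsilon y_i^{(I)}$, summed over $a$ and $i$, give $\sum y^2\Delta_3W_{IJ}\ge0$. The dilation $y^{(I)}\to(1+\varepsilon)y^{(I)}$ gives $\sum y\partial_yW_{IJ}=0$ and $\sum y^2\partial_y^2W_{IJ}\ge0$. Hence
\begin{equation}\label{nec2}
\sum_{I<J}y^2\,\Dc_1W_{IJ}\ge0\ ,\qquad
\Dc_1\equiv\Delta+\frac2\xi\partial_\xi-\frac1y\partial_y\ .
\end{equation}
At $y=0$ the operator $\Dc_1$ reduces to $\Delta_3$.

We show below that, throughout the region \eqref{stable},
\begin{equation}\label{ineq1}
\Dc_1W_j<0\qquad\text{for }0\le\kappa\le4\ ,\quad(\xi,y)\ne(0,0)\ .
\end{equation}
By continuity $\Dc_1W_j\le0$ at the origin. Consider then any $k\ge2$. If some pair has $y\ne0$, eq.\ \eqref{ineq1} contradicts \eqref{nec2}. If all $y$ vanish but some $\xi$ does not, it contradicts \eqref{nec1}. If all the spheres are concentric, \eqref{stable} forces the $n_I$ to be distinct, and \eqref{conc} applies.

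Thus $W$ has no local minimum for $k\ge2$. For $k=1$ tracelessness leaves no moduli. Combining this with section \ref{classical}, we conclude that \emph{for $D=3,4,6$ and every $N$, the single fuzzy sphere is the only perturbatively stable solution}.

\subsection{Proof of the inequality}

Since $W_j$ is affine in $\kappa$, it suffices to prove \eqref{ineq1} for $\kappa=0$ and $\kappa=4$. By \eqref{table}, the operator $\xi^2\Dc_1$ has the coefficients
\begin{align}
P&=4\eta M-4\Lambda+2\kappa\eta(1-\zeta)\ ,\nonumber\\
Q&=-2\eta\,[(M+4c)\coth\eta+4s]+2\kappa\cos\theta+2M+\kappa(1-\zeta)\,\eta\coth\eta\ ,\\
R&=2\Lambda-4\kappa\,\theta\sin\theta/\eta-2\kappa\eta(1-\zeta)\ .\nonumber
\end{align}

For $\kappa=0$ we have $P=-16\eta c-16s$, $Q=-8\eta s-8c$ and $R=8s$. Taking $G=8s$ and $R_0=0$ in \eqref{parts}, we get $P+2G=-16\eta c$ and $Q+G'=-8\eta s$. Hence
\begin{equation}
\Dc_1W_j\le-16p\int d\tau\,\tau E\,c\,c_p<0\ ,
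\end{equation}
which remains true on the axes.

For $\kappa=4$ we introduce $f=8s-8T-4\eta$, with $f'=8(c-1)+4T^2$. This function is convex and satisfies $f\ge\frac43\eta^3$, $\eta f'\ge f$ and $f'\le5\eta s$. Substituting $\Lambda=2\eta+\frac12f+4\delta\coth\eta$ and $M=-2-\frac12f'+4\delta/s^2$, we find
\begin{align}
P&=-8\eta-2\eta f'-2f-16\delta q-8\eta\zeta\ ,\nonumber\\
Q&=4-f'-8\eta s+4\eta T^2\coth\eta-8\delta\Big(1+\frac{\eta\ell}{s^2}\Big)-4\zeta\eta\coth\eta\ ,\\
R&=f-4\eta+8\delta\ell+8\eta\zeta+\frac{4\omega}\eta-\frac{12\,\theta\sin\theta}\eta\ .\nonumber
\end{align}
Since $8\delta\ell+8\eta\zeta\le\frac83r\eta^3\le2rf$, we may take
\begin{equation}
G=2f+\frac{4\omega}{(1+r)\eta}\ ,\qquad R_0=-\frac{12\,\theta\sin\theta}\eta\ .
\end{equation}
The positivity condition on $G$ follows from \eqref{omegapos}.

By \eqref{trig}, the $\omega$ term contributes at most $8\eta\zeta$ to $2G$ and at most $4\delta$ to $G'$. Using also $T^2\coth\eta=cs/(c+1)^2\le s/4$, we obtain
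\begin{equation}
P+2G\le-8\eta\ ,\qquad Q+G'\le4+f'-7\eta s\le4\ .
\end{equation}
The first integrand in \eqref{parts} is therefore at most $E\,(4s_p-8p\eta c_p)$, which is negative because $\tanh2p\eta<2p\eta$. It follows that
\begin{equation}
\Dc_1W_j\le-12\,\Ic\ ,
\end{equation}
with strict inequality for $\xi>0$. Since $\Ic>0$ for $y>0$, this proves \eqref{ineq1}.

\section{The $D=10$ model}\label{ten}

\subsection{Collective displacements}

For $D=10$ the inequality \eqref{ineq1} fails near the concentric point, as one sees from \eqref{conc}. We therefore use displacements that also move the spheres into a transverse direction.

Suppose that the $y^{(I)}$ lie on a line, and regard them as numbers. The displacements
\begin{equation}
x_a^{(I)}\to x_a^{(I)}+\varepsilon y^{(I)}\ ,\qquad y^{(I)}\to y^{(I)}-\varepsilon x_a^{(I)}\ ,
\end{equation}
summed over $a$, produce the operator $\xi^2\partial_y^2+y^2\Delta_3-2\xi y\partial_\xi\partial_y$. The dilation of all the centers produces $\xi^2\partial_\xi^2+y^2\partial_y^2+2\xi y\partial_\xi\partial_y$. At a critical point we may add any multiples of $\xi\partial_\xi$ and $y\partial_y$, since the sums of these over pairs vanish. A local minimum must therefore satisfy
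\begin{equation}\label{nec3}
\sum_{I<J}\Dc_2W_{IJ}\ge0\ ,\qquad
\Dc_2\equiv(1+r)\,\xi^2\Delta+(1+2r)\,\xi\partial_\xi+\tfrac12\,y\partial_y\ .
\end{equation}

We show below that, throughout the region \eqref{stable},
\begin{equation}\label{ineq2}
\Dc_2W_j<0\qquad\text{for }\kappa=8\ ,\quad(\xi,y)\ne(0,0)\ .
\end{equation}
At the origin $\Dc_2W_j=0$. Thus \eqref{nec3} forces all the spheres to be concentric, and that case is unstable by \eqref{conc}. We conclude that \emph{for $D=10$ and every $N$, no solution with $k\ge2$ and collinear $y^{(I)}$ is perturbatively stable}. For $k=2$ the collinearity is automatic.

\subsection{Proof of the inequality}

By \eqref{table}, the operator $\Dc_2$ has the coefficients
\begin{align}
P&=4(1+r)\eta M-2(1+2r)\Lambda-8\,\theta\sin\theta/\eta\ ,\nonumber\\
Q&=-2(1+r)\eta\,[(M+4c)\coth\eta+4s]+(1+2r)(8\cos\theta+M)-4\,\theta\sin\theta\coth\eta/\eta\ ,\\
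R&=(2+5r)\,(\Lambda-4\,\theta\sin\theta/\eta)-12r\,\theta\sin\theta/\eta\ .\nonumber
\end{align}
Here $\Lambda=g+8\delta\coth\eta$ and $M=-g'+8\delta/s^2$, where $g=4(c-1)T$ and $g'=4(c-1)+4T^2$. We apply \eqref{parts} with
\begin{equation}
G=\nu\Big(g+8\delta\ell+\frac{4\omega}\eta\Big)\ ,\qquad R_0=-\frac{12r\,\theta\sin\theta}\eta\ ,\qquad
\nu=2+\frac{3r}{1+r}\ .
\end{equation}
Then $R=(1+r)G+R_0$, and the positivity condition again follows from \eqref{omegapos}.

The coefficients $P+2G$ and $Q+G'$ will each be split into a pointwise negative part and a part with a negative Laplace transform. For $h>0$ and $w=y^2/h^2$, the transforms $\int\frac{d\tau}\tau\,\ee^{-\tau h}(\cdots)$ of $\theta^2\delta$, $\theta^2\zeta$ and $\omega$ are, respectively,
\begin{equation}
F_1=\frac{w^2(3+w)}{(1+w)^2}\ ,\qquad F_2=\frac{w^2}{1+w}\ ,\qquad F_3=\log(1+w)-\frac w{1+w}\ .
\end{equation}
All three vanish at $w=0$. Their derivatives are $w/(1+w)^3$ times $6+3w+w^2$, $2+3w+w^2$ and $1+w$, respectively. Comparing these polynomials, we find
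\begin{equation}\label{Fineq}
0\le5F_3\le F_1\le2F_2+2F_3\ .
\end{equation}

Let us first consider $P+2G=P_1+P_2$, where
\begin{align}
P_1&=\frac{8(1+\nu)}\eta\Big(\omega-\frac15\theta^2\delta\Big)\ ,\\
P_2&=-4(1+r)\eta g'+2(\nu-1-2r)g+\delta\Big[(1+\nu)\Big(16\ell+\frac85r\eta\Big)-32(1+r)q\Big]\ .
\end{align}
By \eqref{weights} and \eqref{Fineq}, $\int d\tau\,Ec_pP_1\le0$. In $P_2$ we use $\nu-1-2r\le1+r$, $g\le2\eta(c-1)$ and $g'\ge4(c-1)$. The first two terms then add up to at most $-12(1+r)\eta(c-1)\le-6(1+r)\eta^3$. Since
\begin{equation}
(1+\nu)\Big(\frac{16}3+\frac85r\Big)=\frac{16+\frac{184}5r+\frac{48}5r^2}{1+r}\le\frac{64}3(1+r)\ ,
\end{equation}
the last term is at most $32(1+r)\,\delta\,(\frac23\eta-q)\le\frac{256}{45}(1+r)\eta^3$. As $\frac{256}{45}<6$, we have $P_2<0$.

Next, substituting $\theta\sin\theta=2\delta-\omega$ and using the expressions for $\ell'$ and $(\omega/\eta)'$, we find
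\begin{align}
Q+G'={}&8r-\frac{16\delta}{\eta^2}+\frac4{\eta^2}\big[\omega+\nu(\theta^2\delta-\theta^2\zeta-\omega)\big]\nonumber\\
&-(1+r)\Big[8(c-1)+8\eta s+\frac{16\eta\ell}{c+1}\Big]+(1+\nu)g'\nonumber\\
&+\delta\Big[8\Big(\ell'-\frac\ell\eta\Big)-16(1+r)\frac{\eta\ell}{s^2}-8-16r+8\nu(1-\ell^2)\Big]\nonumber\\
&-(8\nu-4)\frac{\omega\ell}\eta\ .\label{Qfull}
\end{align}
Since $\theta^2-2\delta=\theta^2\zeta-\omega$, the first line equals $Q_1+(2\nu+4)r\delta$, where
\begin{equation}
Q_1=\frac1{\eta^2}\big[2(\nu-2)(\theta^2\delta-2\theta^2\zeta-2\omega)-12\omega\big]\ .
\end{equation}
By \eqref{weights} and \eqref{Fineq}, $\int d\tau\,Es_pQ_1\le0$.

The other terms are bounded pointwise. Since $g'\le6(c-1)$, the second line of \eqref{Qfull} is at most
\begin{equation}
-(c-1)\big[24(1+r)-6(1+\nu)\big]\le-\eta^2\Big(3+12r-\frac{9r}{1+r}\Big)\ .
\end{equation}
The third line, together with the leftover $(2\nu+4)r\delta$, is at most
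\begin{equation}
\delta\big[8\nu-8-16r+(2\nu+4)r\big]=\delta\Big[16-\frac{2(r-2)^2}{1+r}\Big]\le8r\eta^2\ .
\end{equation}
The fourth line is at most $36\cdot\frac16\theta^2\cdot\frac13=2r\eta^2$. Adding these bounds gives
\begin{equation}
Q+G'-Q_1\le-\eta^2\,\frac{2(r-1)^2+1}{1+r}<0\ .
\end{equation}

The first integral in \eqref{parts} is thus negative, and we arrive at
\begin{equation}
\Dc_2W_j\le-12\,y^2\,\Ic\ ,
\end{equation}
with strict inequality for $\xi>0$. This proves \eqref{ineq2}.

\section{Summary and discussions}\label{summary}

We have determined the classical local minima of the YMCS models, and shown that generic gradient flow ends on fuzzy spheres without tachyons. In the supersymmetric models with $D=3,4,6$, the one-loop forces cannot hold two or more spheres in stable equilibrium, whatever their sizes and positions. The same is true for $D=10$ when the centers span at most one transverse direction. Hence the two-sphere monopole is perturbatively unstable in all four supersymmetric models. In the bosonic models the transverse force between concentric spheres is attractive, so the conclusion of ref.\ \cite{ABN} for those models is unaffected.

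One case remains open, namely three or more spheres in $D=10$ whose centers span $d\ge2$ transverse directions. The displacements of section \ref{ten} then produce the extra term $(d-1)(\xi^2/y)\,\partial_yW_j$, which has no definite sign. We have neither excluded a stable arrangement of this kind nor constructed one.

Our quantum statements concern the same one-loop potential as ref.\ \cite{ABN}. Integrating over the fermionic partners of the centers, as in ref.\ \cite{AIKKT}, would produce a further factor in the measure on the moduli space, which we have not evaluated. For $D=4$, the result agrees with the U(1) gauge group found in ref.\ \cite{AANN} by comparing free energies, and strengthens it: no multi-sphere state survives even as a local minimum of the one-loop potential.

\begin{thebibliography}{99}
\bibitem{Madore} J.~Madore, \emph{The fuzzy sphere}, Class.\ Quant.\ Grav.\ {\bf 9} (1992) 69.
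\bibitem{ARS} A.~Yu.~Alekseev, A.~Recknagel and V.~Schomerus, \emph{Brane dynamics in background fluxes and non-commutative geometry}, hep-th/0003187.
\bibitem{IKTW} S.~Iso, Y.~Kimura, K.~Tanaka and K.~Wakatsuki, \emph{Noncommutative gauge theory on fuzzy sphere from matrix model}, hep-th/0101102.
\bibitem{Myers} R.~C.~Myers, \emph{Dielectric-branes}, hep-th/9910053.
\bibitem{IKKT} N.~Ishibashi, H.~Kawai, Y.~Kitazawa and A.~Tsuchiya, \emph{A large-$N$ reduced model as superstring}, hep-th/9612115.
\bibitem{AIMN} H.~Aoki, S.~Iso, T.~Maeda and K.~Nagao, \emph{Dynamical generation of a nontrivial index on the fuzzy 2-sphere}, hep-th/0412052.
\bibitem{HK} K.~Hashimoto and K.~Krasnov, \emph{D-brane solutions in non-commutative gauge theory on fuzzy sphere}, hep-th/0101145.
\bibitem{JMWY} D.~P.~Jatkar, G.~Mandal, S.~R.~Wadia and K.~P.~Yogendran, \emph{Matrix dynamics of fuzzy spheres}, hep-th/0110172.
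\bibitem{Kimura} Y.~Kimura, \emph{Myers effect and tachyon condensation}, hep-th/0309082.
\bibitem{BT} S.~Bal and H.~Takata, \emph{Interaction between two fuzzy spheres}, hep-th/0108002.
\bibitem{ABN} T.~Azuma, S.~Bal and J.~Nishimura, \emph{The instability of intersecting fuzzy spheres}, arXiv:0712.0646.
\bibitem{Hrmo} M.~Hrmo et al., \emph{Accretion, mergers, and metastability of fuzzy spheres in a three-matrix model}, arXiv:2609.00328.
\bibitem{AANN} K.~N.~Anagnostopoulos, T.~Azuma, K.~Nagao and J.~Nishimura, \emph{Impact of supersymmetry on the nonperturbative dynamics of fuzzy spheres}, hep-th/0506062.
\bibitem{Phan} T.~V.~Phan, \emph{Every irreducible polarized IKKT vacuum is a fuzzy sphere}, arXiv:2612.41214.
\bibitem{NVV} A.~Najafian, M.~Van Raamsdonk and A.~Vilar L\'opez, \emph{Compact holography via polarized IKKT}, arXiv:2611.03807.
\bibitem{Stern} M.~A.~Stern, \emph{Geometry of minimal energy Yang-Mills connections}, arXiv:0808.0667.
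\bibitem{Loj} S.~\L ojasiewicz, \emph{Sur les trajectoires du gradient d'une fonction analytique}, Seminari di Geometria 1982--1983, Univ.\ Bologna (1984) 115.
\bibitem{Lee} J.~D.~Lee, I.~Panageas, G.~Piliouras, M.~Simchowitz, M.~I.~Jordan and B.~Recht, \emph{First-order methods almost always avoid strict saddle points}, Math.\ Program.\ {\bf 176} (2019) 311.
\bibitem{Shub} M.~Shub, \emph{Global Stability of Dynamical Systems}, Springer (1987), Theorem III.7.
\bibitem{CT} I.~Chepelev and A.~A.~Tseytlin, \emph{Interactions of type IIB D-branes from D-instanton matrix model}, hep-th/9705120.
\bibitem{BS} D.~N.~Blaschke and H.~Steinacker, \emph{On the 1-loop effective action for the IKKT model and non-commutative branes}, arXiv:1109.3097.
\bibitem{AIKKT} H.~Aoki, S.~Iso, H.~Kawai, Y.~Kitazawa and T.~Tada, \emph{Space-time structures from IIB matrix model}, hep-th/9802085.
\end{thebibliography}

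\end{document}
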